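\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NNN}{{\mathbb{N}^*}}
\newcommand{\NNs}{{\mathbb{N}^*_s}}
\newcommand{\kk}{\mathscr{K}}
\newcommand{\triv}{\mathscr{T}}
\newcommand{\joyce}{\mathscr{J}}
\newcommand{\dih}{{\mathscr{R}_3}}
\newcommand{\K}{\mathfrak{K}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Jac}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Id}{Id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
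\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Arithmetic Kei Colorings via Galois Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis and Schlank defined the number $\col_\kk(n)$ of colorings of a square-free integer $n$ by a finite kei $\kk$. They conjectured its average order, and proved the conjecture for two infinite families of keis and for the dihedral kei of order three. We give a short proof of their results, with the same constants. The algebra reduces to the remark that the Galois group acts on the colors used by any coloring. The analysis reduces to two Dirichlet convolutions. The dihedral case rests on the Davenport--Heilbronn count of cubic fields, as it does in the original proof.
\end{abstract}

\tableofcontents

\section{Introduction}

In Mazur's dictionary between number theory and three-dimensional topology, a prime plays the part of a knot and a square-free integer that of a link (see \cite{Mor}). Davis and Schlank \cite{DS24} added to this dictionary one of the most elementary link invariants, the number of colorings. The colors are drawn from the following kind of structure.

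\begin{definition}[\cite{Tak}, \cite{Joy}]
A \emph{kei} is a set $\kk$ with a map $\varphi_x\colon\kk\to\kk$ for each $x\in\kk$, such that
$$\varphi_x(x)=x,\qquad \varphi_x^2=\Id,\qquad \varphi_{\varphi_x(y)}=\varphi_x\varphi_y\varphi_x^{-1}.$$
A \emph{morphism} of keis is a map $f$ with $f\circ\varphi_x=\varphi_{f(x)}\circ f$ for all $x$.
\end{definition}

Three examples concern us.
\begin{itemize}
\item The \emph{trivial kei} $\triv_a$ has $a$ elements, and every $\varphi_x$ is the identity.
\item In $\joyce\sqcup\triv_a=\{x_+,x_-,y,t_1,\dots,t_a\}$, the map $\varphi_y$ is the transposition $\tau=(x_+\,x_-)$ and all other $\varphi_z$ are the identity. The case $a=0$ is the \emph{Joyce kei} $\joyce$.
\item In the \emph{dihedral kei} $\dih=\{1,2,3\}$, the map $\varphi_x$ is the transposition fixing $x$.
\end{itemize}
They include all keis of order three. Indeed, in such a kei each $\varphi_x$ is the identity or the transposition fixing $x$, and the third axiom forbids having exactly two transpositions.

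Write $\NNN$ for the positive square-free integers. For $s\in\NNN$, write $\NNs$ for those coprime to $s$, and $\mu_s^2$ for the indicator function of $\NNs$. If $n$ has odd part $u$, put $n^*=(-1)^{(u-1)/2}n$. Ramification always refers to finite primes.

\begin{definition}[\cite{DS24}]
Let $n\in\NNN$. The field $\LL_n=\QQ(\sqrt{n^*})$ ramifies exactly at the primes dividing $n$. Let $\F_n$ be its maximal unramified extension, let $\G_n=\Gal(\F_n/\QQ)$, and let $\K_n$ be the profinite set of primes of $\F_n$ dividing $n$. The inertia group of $\p\in\K_n$ maps isomorphically onto $\Gal(\LL_n/\QQ)$. We call its nontrivial element $\m_\p$ and put
$$\varphi_\p(\q)=\m_\p(\q).$$
A \emph{coloring} of $n$ by a finite kei $\kk$ is a continuous morphism $\K_n\to\kk$. The number of colorings is $\col_\kk(n)$.
\end{definition}

\begin{definition}[\cite{DS24}]
For $s\in\NNN$ put
$$\gamma_s=\prod_{p\mid s}(1-p^{-1})\prod_{p\nmid s}(1-p^{-2}),\qquad
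\N_{\kk,s}(X)=\sum_{n\in\NNs,\ n\le X}\col_\kk(n).$$
The function $\col_\kk$ has \emph{generic summatory type} $(\beta,c)$, or briefly \emph{type} $(\beta,c)$, if the limit
$$c_s(\kk)=\lim_{X\to\infty}\frac{\N_{\kk,s}(X)}{|\NNs\cap[1,X]|\cdot(\gamma_s\log X)^\beta}$$
exists and is nonzero for each $s$, and $c_s(\kk)\to c$ along $\NNN$ ordered by divisibility.
\end{definition}

For large $k$, the mean number of $\kk$-colorings of a closed $k$-strand braid is a polynomial $P_\kk(k)$ \cite{DS23}. The main conjecture of \cite{DS24} says that $\col_\kk$ has type $(\deg P_\kk,c)$ for some positive rational $c$. In our three examples $\deg P_\kk$ is $a-1$, $a+1$ and $0$ respectively. The following theorem collects the main results of \cite{DS24}, and our purpose is to prove it more simply.

\begin{theorem}[Davis--Schlank]\label{main}
For every $n\in\NNN$, the set $\K_n$ is a profinite kei, and $\col_\kk(n)$ is finite for every finite kei $\kk$. Moreover:
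\begin{enumerate}
\item For $a\ge1$ we have $\col_{\triv_a}(n)=a^{\omega(n)}$, where $\omega(n)$ counts the prime factors of $n$. This function has type $\big(a-1,\frac1{(a-1)!}\big)$.
\item For $a\ge0$ we have, in terms of the Kronecker symbol,
$$\col_{\joyce\sqcup\triv_a}(n)=\sum_{bcd=n}\Jac cb(a+1)^{\omega(d)}.$$
This function has type $\big(a+1,\frac2{(a+1)!}\big)$.
\item For $n>1$ we have $\col_\dih(n)=3\,|\Cl(\LL_n)\otimes\FF_3|$. The function $\col_\dih$ has type $(0,5)$.
\end{enumerate}
\end{theorem}

\subsection{Structure of the Paper}
Section \ref{sec:kei} proves the first sentence of Theorem \ref{main}, along with the lemma from which all three coloring formulas follow. Section \ref{sec:est} contains the analytic estimates. Parts 1, 2 and 3 are proved in Sections \ref{sec:triv}, \ref{sec:joyce} and \ref{sec:dih}. Each of these first counts the colorings of a single $n$ and then takes the average.

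No result of \cite{DS24} is used. Besides textbook number theory we quote only the count of cubic fields, Theorem \ref{DH}. It enters only in part 3, and it is the same theorem that \cite{DS24} quotes there. Some such input is needed, since part 3 is itself a mean value theorem for $3$-torsion in class groups.

\subsection{Relation to Other Works}
The only earlier proof of Theorem \ref{main} that we know is the one in \cite{DS24}. From it we keep the construction of $\K_n$, the appeal to the theorems of Minkowski and Hermite, and the idea of isolating the terms $b=1$ and $c=1$ in part 2 and bounding the rest by P\'olya--Vinogradov. The proof becomes shorter in four places.
\begin{itemize}
\item Davis and Schlank develop augmented keis, their quotients and pro-objects, and a formula for disjoint unions. We need only Lemma \ref{action}. It is the concrete content of their lifting results, whose formalism goes back to Joyce \cite{Joy}.
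\item They obtain mean values by approximating a multiplicative function at finitely many primes and interchanging two limits. We use the classical convolution method, as in Wintner's mean value theorem \cite{Win}.
\item They bound the sum $T_r(x)$ of Proposition \ref{bilinear} by a multiple of $2^{\omega(r)/2}x^{7/8}(1+\log x)^{1/2}$. The factor $2^{\omega(r)/2}$ has unbounded mean, which complicates the later sum over $r$. We accept a worse power of $x$ in exchange for a factor with bounded mean. The sum over $r$ is then immediate, and the error term in part 2 improves by a factor $(\log\log X)^2$. Their bi-characters, parity cases and three adjustable cut-offs are not needed. For related bilinear sums see \cite{FK} and \cite{Wil}; the latter also combines the hyperbola method with P\'olya--Vinogradov.
\item They work through explicit lists of local cubic orders. We use the fact that every local quadratic resolvent carries the same mass $\frac12$, an observation of Bhargava and Varma \cite[\S5.4]{BV}.
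\end{itemize}

\section{Fundamental Keis and Their Colorings}\label{sec:kei}

Fix $n\in\NNN$. A \emph{level} is a finite Galois extension $F/\QQ$ with $\LL_n\subseteq F\subseteq\F_n$. Let $\K_n(F)$ be the finite set of primes of $F$ dividing $n$. It is the quotient of $\K_n$ by $\Gal(\F_n/F)$, and $\K_n=\varprojlim_F\K_n(F)$. The $\G_n$-orbits in $\K_n$ correspond to the rational primes $p\mid n$.

\begin{proposition}\label{kei}
The set $\K_n$ is a profinite kei, and the elements $\m_\p$ generate $\Gal(F/\QQ)$ for every level $F$.
\end{proposition}
\begin{proof}
The inertia group of $\p$ fixes $\p$, has order two, and is conjugated by $g\in\G_n$ to the inertia group of $g\p$. Thus
\begin{equation}\label{mer}
\m_\p(\p)=\p,\qquad \m_\p^2=1,\qquad \m_{g\p}=g\m_\p g^{-1},
\end{equation}
which gives the three axioms. The restriction of $\m_\p$ to $F$ generates the inertia group of $\p\cap F$, so it depends only on $\p\cap F$. Hence the operation descends to each $\K_n(F)$, and $\K_n$ is an inverse limit of finite keis.

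The subfield of $F$ fixed by all the $\m_\p$ is unramified over $\QQ$. By Minkowski's theorem it equals $\QQ$.
\end{proof}

\begin{lemma}\label{action}
Let $f\colon\K_n\to\kk$ be a coloring. The rule $g\cdot f(\q)=f(g\q)$ defines a continuous action of $\G_n$ on the image of $f$, in which $\m_\p$ acts as $\varphi_{f(\p)}$.
\end{lemma}
\begin{proof}
By continuity, $f$ factors through some $\K_n(F)$. To say that $f$ is a morphism is to say that
\begin{equation}\label{morph}
f(\m_\p\q)=\varphi_{f(\p)}(f(\q))\qquad\text{for all }\p,\q\in\K_n.
\end{equation}
So $f(g\q)$ depends only on $f(\q)$ when $g$ is one of the involutions $\m_\p$. The same then holds for their products, which exhaust $\Gal(F/\QQ)$.
\end{proof}

\begin{proposition}
For every finite kei $\kk$, the number $\col_\kk(n)$ is finite.
\end{proposition}
\begin{proof}
For any coloring, the kernel of the action in Lemma \ref{action} cuts out a number field of degree at most $|\kk|!$ that is unramified outside $n$. By Hermite's theorem \cite[Ch.~III, \S2]{Neu} there are finitely many such fields, so one level $F$ contains all those that occur. Every coloring is then constant on the orbits of $\Gal(\F_n/F)$, and so factors through the finite set $\K_n(F)$.
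\end{proof}

\section{Preliminary Estimates}\label{sec:est}

In both subsections we write a multiplicative function as the Dirichlet convolution of a familiar function with a small correction $h$. The \emph{Euler factor} of a multiplicative function $h$ at $p$ is $\sum_\nu h(p^\nu)t^\nu$. Convolution multiplies Euler factors.

\subsection{Divisor Sums}
Let $d_k$ be the $k$-fold divisor function, whose Euler factor is $(1-t)^{-k}$. We use the elementary asymptotic \cite[Ch.~XII]{Tit}
\begin{equation}\label{piltz}
D_k(x):=\sum_{n\le x}d_k(n)\sim\frac{x\log^{k-1}x}{(k-1)!}.
\end{equation}

\begin{lemma}\label{mean}
Let $k\ge1$ be an integer. Let $g$ be a multiplicative function supported on $\NNN$, with $g(p)$ bounded and $\sum_p|g(p)-k|/p<\infty$. Then
$$\lim_{X\to\infty}\frac1{X\log^{k-1}X}\sum_{n\le X}g(n)=\frac1{(k-1)!}\prod_p\Big(1-\frac1p\Big)^k\Big(1+\frac{g(p)}p\Big).$$
\end{lemma}
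\begin{proof}
We have $g=h*d_k$, where $h$ has Euler factor $(1-t)^k(1+g(p)t)$. This polynomial has bounded coefficients, and its linear coefficient is $g(p)-k$. Therefore
$$\sum_m\frac{|h(m)|}m=\prod_p\Big(1+\frac{|g(p)-k|}p+O(p^{-2})\Big)<\infty.$$
Now $\sum_{n\le X}g(n)=\sum_m h(m)D_k(X/m)$. By \eqref{piltz}, the ratio $D_k(X/m)/(X\log^{k-1}X)$ is $O(1/m)$ uniformly for $X\ge2$, and it tends to $1/((k-1)!\,m)$ for fixed $m$. By dominated convergence the limit is $\frac1{(k-1)!}\sum_m h(m)/m$, which is the stated product.
\end{proof}

\subsection{Character Sums}
The Kronecker symbol $\Jac nm$ of positive integers is completely multiplicative in each variable and vanishes unless $(m,n)=1$. Quadratic reciprocity and its supplements say that
\begin{equation}\label{qr}
\Jac nm=\Jac{m^*}n\qquad(m,n\ge1).
\end{equation}
The P\'olya--Vinogradov inequality \cite[\S9.4]{MV} says that the partial sums of a non-principal Dirichlet character modulo $q$ are $O(\sqrt q\log q)$. For $r\in\NNN$ put
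$$w(r)=\prod_{p\mid r}(1+p^{-2/3}).$$
The implied constants in this subsection are absolute.

\begin{lemma}\label{linear}
Let $m,r\in\NNN$ with $m>1$, and let $\chi$ be either $\Jac{\cdot}{m}$ or $\Jac{m}{\cdot}$. Then for $y\ge1$,
$$\sum_{n\le y}\mu_r^2(n)\chi(n)\ll w(r)\,m^{1/5}y^{2/3}.$$
\end{lemma}
\begin{proof}
Let $\psi$ agree with $\chi$ on odd integers and vanish on even ones. By \eqref{qr}, $\psi=\Jac{\pm4m}{\cdot}$ for a suitable sign. As $\pm4m$ is not a square, $\psi$ is a non-principal character modulo $4m$. The trivial bound and P\'olya--Vinogradov give
$$\sum_{n\le z}\psi(n)\ll\min(z,m^{3/5})\le z^{2/3}m^{1/5}.$$
We have $\mu_r^2\chi=h*\psi$, where $h$ has Euler factor $(1+\mu_r^2(p)\chi(p)t)(1-\psi(p)t)$. For $p\nmid2r$ this is $1-\chi(p)^2t^2$. For $p\mid2r$ at least one of the two factors is $1$. Hence $\sum_e|h(e)|e^{-2/3}\le2\zeta(4/3)w(r)$, and
$$\sum_{n\le y}\mu_r^2(n)\chi(n)=\sum_{e\le y}h(e)\sum_{n\le y/e}\psi(n)\ll w(r)\,m^{1/5}y^{2/3}.$$
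\end{proof}

\begin{proposition}\label{bilinear}
For $r\in\NNN$ and $x\ge1$,
$$T_r(x):=\sum_{\substack{b,c>1\\ bc\le x}}\mu_r^2(bc)\Jac cb\ll w(r)\,x^{14/15}.$$
\end{proposition}
\begin{proof}
Only coprime pairs contribute, so we may discard $b=c$ and replace $\mu_r^2(bc)$ by $\mu_r^2(b)\mu_r^2(c)$. Fix which variable is smaller, and fix its value $m$, a square-free integer in $(1,\sqrt x]$. The other variable runs over $(m,x/m]$, which gives a difference of two sums as in Lemma \ref{linear}. Thus
$$T_r(x)\ll w(r)\sum_{m\le\sqrt x}m^{1/5}(x/m)^{2/3}\ll w(r)\,x^{2/3+4/15}.$$
\end{proof}

\section{The Trivial Keis $\triv_a$}\label{sec:triv}

\subsection{Counting $\triv_a$-colorings}
\begin{proposition}
For $n\in\NNN$ we have $\col_{\triv_a}(n)=a^{\omega(n)}$.
\end{proposition}
\begin{proof}
Every $\m_\p$ acts trivially in Lemma \ref{action}, so all of $\G_n$ does. A coloring is therefore constant on each of the $\omega(n)$ orbits. Conversely, any map that is constant on the orbits is continuous and satisfies \eqref{morph}.
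\end{proof}

\subsection{The Average Order for $\kk=\triv_a$}
\begin{proposition}\label{trivavg}
For $a\ge1$, the function $\col_{\triv_a}$ has type $\big(a-1,\frac1{(a-1)!}\big)$.
\end{proposition}
\begin{proof}
Lemma \ref{mean}, with $k=a$ and $g(n)=\mu_s^2(n)a^{\omega(n)}$, gives
$$\N_{\triv_a,s}(X)\sim\frac{X\log^{a-1}X}{(a-1)!}\prod_{p\mid s}\Big(1-\frac1p\Big)^a\prod_{p\nmid s}\Big(1-\frac1p\Big)^a\Big(1+\frac ap\Big).$$
For $a=1$ this reads $|\NNs\cap[1,X]|\sim\gamma_sX$. Dividing by $\gamma_s^aX\log^{a-1}X$, we find
$$c_s(\triv_a)=\frac1{(a-1)!}\prod_{p\nmid s}\frac{1+a/p}{(1+1/p)^a}.$$
Each factor is positive and equals $1+O_a(p^{-2})$. So the product is nonzero, and it tends to $1$ as $s$ becomes divisible by all small primes.
\end{proof}

\section{The Joyce Kei and $\joyce\sqcup\triv_a$}\label{sec:joyce}

In this section $a\ge0$ and $\kk=\joyce\sqcup\triv_a$.

\subsection{Counting $\joyce\sqcup\triv_a$-colorings}
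\begin{proposition}\label{joycecol}
For $n\in\NNN$,
$$\col_\kk(n)=\sum_{b\mid n}\ \prod_{p\mid n/b}\left(a+1+\Jac pb\right)=\sum_{bcd=n}\Jac cb(a+1)^{\omega(d)}.$$
\end{proposition}
\begin{proof}
Every $\varphi_z$ fixes $y$. By Lemma \ref{action}, the primes that a coloring sends to $y$ form a $\G_n$-stable set, so they are the primes dividing some $b\mid n$. We count the colorings with a given $b$.

No prime ramifies in both $\LL_b$ and $\LL_{n/b}$. So $\LL_b\LL_n=\LL_b\LL_{n/b}$ has the same ramification indices as $\LL_n$, whence $\LL_b\subseteq\F_n$. Let $\G_n$ act on $\kk$ through $\Gal(\LL_b/\QQ)$, with the nontrivial element (if $b>1$) acting as $\tau$. Then $\m_\p$ acts as $\tau$ if $\p\mid b$, and trivially otherwise.

Let $f\colon\K_n\to\kk$ be any continuous map with $f^{-1}(y)=\{\p:\p\mid b\}$. By the above, $\m_\p$ acts on $\kk$ as $\varphi_{f(\p)}$. Since the $\m_\p$ generate every level, condition \eqref{morph} holds exactly when $f$ is $\G_n$-equivariant.

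An equivariant map on the orbit of $\p$ amounts to a choice of color $f(\p)$ fixed by the decomposition group of $\p$. Such a map is continuous, as it factors through the primes of $\LL_b$. If $\p$ lies over $p\mid b$, the color must be $y$. If $\p$ lies over $p\mid n/b$, the color lies in $\kk\setminus\{y\}$, and the decomposition group acts trivially or through $\tau$ according as $\Jac{b^*}p=\Jac pb$ is $1$ or $-1$. This leaves $a+2$ or $a$ choices respectively, which proves the first formula. Expanding the product gives the second.
\end{proof}

\subsection{The Average Order for $\kk=\joyce\sqcup\triv_a$}
\begin{proposition}
For $s\in\NNN$ and $X\ge2$,
$$\N_{\kk,s}(X)=2\,\N_{\triv_{a+2},s}(X)+O_{a,s}(X\log^aX).$$
Consequently $\col_\kk$ has type $\big(a+1,\frac2{(a+1)!}\big)$.
\end{proposition}
\begin{proof}
In the last sum of Proposition \ref{joycecol}, the terms with $b=1$ add up to $(a+2)^{\omega(n)}$, and so do those with $c=1$. Their common term is $(a+1)^{\omega(n)}$. Summing over $n$, we get
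$$\N_{\kk,s}(X)=2\,\N_{\triv_{a+2},s}(X)-\N_{\triv_{a+1},s}(X)+\sum_{d\in\NNs,\ d\le X}(a+1)^{\omega(d)}\,T_{sd}(X/d).$$
The middle term is $O(X\log^aX)$ by Proposition \ref{trivavg}.

Put $g(d)=\mu^2(d)(a+1)^{\omega(d)}w(d)$. Since $g(p)=(a+1)(1+p^{-2/3})$, Lemma \ref{mean} applies with $k=a+1$. It gives $\sum_{d\le t}g(d)\ll t\log^aX$ for $1\le t\le X$. By Proposition \ref{bilinear} and partial summation, the last term is
$$\ll w(s)\,X^{14/15}\sum_{d\le X}g(d)\,d^{-14/15}\ll w(s)\,X\log^aX.$$
This proves the estimate. Hence $c_s(\kk)=2c_s(\triv_{a+2})$ with $\beta=a+1$, and Proposition \ref{trivavg} gives the type.
\end{proof}

\section{The Dihedral Kei $\dih$}\label{sec:dih}

The \emph{resolvent} of an \'etale cubic algebra over a field of characteristic zero is the \'etale quadratic algebra obtained by adjoining a square root of its discriminant. It commutes with extension of scalars. For $1<n\in\NNN$, let $\kappa(n)$ be the number of isomorphism classes of cubic fields that have resolvent $\LL_n$ and no totally ramified prime.

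\subsection{Counting $\dih$-colorings}
\begin{proposition}\label{dihcol}
For $1<n\in\NNN$ we have $\col_\dih(n)=3+6\kappa(n)=3\,|\Cl(\LL_n)\otimes\FF_3|$.
\end{proposition}
\begin{proof}
There are three constant colorings. Any other coloring $f$ is surjective, since two colors generate the third. Lemma \ref{action} then gives a continuous surjection $\rho\colon\G_n\to S_3$ such that $\rho(\m_\p)$ is the transposition fixing $f(\p)$.

Conversely, let $\rho\colon\G_n\to S_3$ be a continuous surjection that takes every $\m_\p$ to a transposition, and let $f(\p)$ be the fixed point of $\rho(\m_\p)$. Then $f$ factors through a level, and $f(g\q)=\rho(g)f(\q)$ by \eqref{mer}. So $f$ is surjective and satisfies \eqref{morph}. The two constructions are mutually inverse.

As the $\m_\p$ generate every level, the condition on $\rho$ says that its sign is the quadratic character of $\LL_n$. There are therefore $|\Aut(S_3)|=6$ non-constant colorings for each $S_3$-extension $N/\QQ$ with $\LL_n\subset N\subseteq\F_n$. We count these fields $N$ in two ways.

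An $S_3$-extension containing $\LL_n$ lies in $\F_n$ exactly when none of its inertia groups contains $A_3$. This means that no prime is totally ramified in its cubic subfields, which form one isomorphism class. So there are $\kappa(n)$ fields $N$.

On the other hand, $\Gal(\LL_n/\QQ)$ acts on $\Cl(\LL_n)$ by inversion. By class field theory, every unramified cyclic cubic extension of $\LL_n$ is therefore an $S_3$-extension of $\QQ$. So the fields $N$ correspond to the subgroups of index $3$ in $\Cl(\LL_n)$, which number $\frac12(|\Cl(\LL_n)\otimes\FF_3|-1)$.
\end{proof}

\subsection{The Average Order for $\kk=\dih$}
For an \'etale $\QQ_p$-algebra $A$, let $\Disc_p(A)$ be the discriminant of its maximal order, as a power of $p$. We quote the Davenport--Heilbronn theorem \cite{DH} with local conditions. The statement below is \cite[Theorem 8]{BST} for maximal orders, with both signatures allowed.

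\begin{theorem}\label{DH}
For each prime $p$, let $\Sigma_p$ be a set of isomorphism classes of \'etale cubic $\QQ_p$-algebras. Assume that for all large $p$ it contains every such algebra that is not a totally ramified field. Then the number of isomorphism classes of cubic fields $E$ with $|\Disc E|\le X$ and $E\otimes\QQ_p\in\Sigma_p$ for all $p$ is
$$\frac X3\prod_p\bigg(\Big(1-\frac1p\Big)\sum_{A\in\Sigma_p}\frac1{\Disc_p(A)\,|\Aut A|}\bigg)+o(X).$$
\end{theorem}

\begin{proposition}
The function $\col_\dih$ has type $(0,5)$.
\end{proposition}
\begin{proof}
Fix an \'etale quadratic $\QQ_p$-algebra $M$. Consider the \'etale cubic algebras $A$ with resolvent $M$ that are not totally ramified fields. If $M$ is a field, the only one is $\QQ_p\times M$. If $M$ is split, they are $\QQ_p^3$ and the unramified cubic field. In both cases $\Disc_p(A)=\Disc_p(M)$ and
$$\sum_A\frac1{|\Aut A|}=\frac12,$$
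since $\frac16+\frac13=\frac12$.

A cubic field with no totally ramified prime is not cyclic, by Minkowski's theorem. So its resolvent $L$ is a field, and by the above the two fields have the same absolute discriminant. Let $S_p$ be sets of \'etale quadratic $\QQ_p$-algebras, unrestricted for large $p$. By Theorem \ref{DH}, the number of such cubic fields with $|\Disc L|\le X$ and $L\otimes\QQ_p\in S_p$ for all $p$ is
\begin{equation}\label{mass}
\frac X3\prod_p\lambda_p+o(X),\qquad \lambda_p=\frac12\Big(1-\frac1p\Big)\sum_{M\in S_p}\frac1{\Disc_p(M)}.
\end{equation}

We apply this to the fields $L=\LL_n$ with $1<n\in\NNs$. For odd $p$ there are two unramified algebras $M$ and two of discriminant $p$. The latter are allowed only if $p\nmid s$. Thus $\lambda_p=1-p^{-1}$ for $p\mid s$, and $\lambda_p=1-p^{-2}$ for $p\nmid s$. At the prime $2$ there are two cases.
\begin{itemize}
\item For odd $n$, the values $n^*$ are the square-free integers $\equiv1\pmod4$. So $S_2$ consists of the two unramified algebras, $\lambda_2=\frac12$, and $|\Disc\LL_n|=n$.
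\item Even $n$ occur only when $s$ is odd. The values $n^*$ are then the square-free integers $\equiv2\pmod8$. So $S_2=\{\QQ_2(\sqrt2),\QQ_2(\sqrt{10})\}$. Both fields have discriminant $8$, so $\lambda_2=\frac1{16}$. Here $|\Disc\LL_n|=4n$, so we use \eqref{mass} with $4X$ in place of $X$.
\end{itemize}
Altogether the prime $2$ contributes $\frac12$ if $s$ is even, and $\frac12+\frac4{16}=1-2^{-2}$ if $s$ is odd. At every prime we have found the factor of $\gamma_s$, so
$$\sum_{n\in\NNs,\ 1<n\le X}\kappa(n)\sim\frac{\gamma_sX}3.$$
Since $|\NNs\cap[1,X]|\sim\gamma_sX$, Proposition \ref{dihcol} gives $c_s(\dih)=3+6\cdot\frac13=5$ for every $s$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
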